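\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\TC{\operatorname{TC}}
\def\zcl{\operatorname{zcl}}
\def\cat{\operatorname{cat}}
\def\hdim{\operatorname{hdim}}
\def\cl{\operatorname{cl}}
\def\dist{\operatorname{dist}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\begin{document}

\title{A two-set cover and the higher topological complexity of ordered configuration spaces on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We cover the ordered configuration space of a tree by two open sets whose intersection is modelled on a tree with one essential vertex fewer, carrying at least two particles fewer. An immediate induction gives the sharp upper bound for the homotopy dimension, with no discretized model and no Morse theory. Together with a winding number argument, this yields a short proof of the formula of Aguilar-Guzm\'an, Gonz\'alez and Hoekstra-Mendoza for all the higher topological complexities of these spaces, for any number of particles.
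\end{abstract}

{\small {\it 2020 Mathematics Subject Classification}: Primary: 55R80, 55M30; Secondary: 20F36, 57M15.

{\it Keywords and phrases}: Configuration space on a tree, homotopy dimension, Lusternik-Schnirelmann category, higher topological complexity.}

\section{Introduction}
Farber \cite{farber} determined the topological complexity of the space $\C^nT$ of $n$ ordered particles on a tree $T$ with $m$ essential vertices, provided $n\geq2m$. L\"utgehetmann and Recio-Mitter \cite{LRM} removed the restriction on $n$. Aguilar-Guzm\'an, Gonz\'alez and Hoekstra-Mendoza \cite[Section~5]{AGH} then computed the whole sequence of higher topological complexities. For $m\geq1$, $n\geq2$ and $\ell=\min\{\lfloor n/2\rfloor,m\}$, they showed that $\C^nT$ has category and homotopy dimension $\ell$, and that $\TC_s(\C^nT)=s\ell$ unless $n=2$ and $T$ is the letter $Y$. The purpose of this note is to give an elementary proof of that result, stated in full as Theorem~\ref{main}.

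The heavy part of the known proofs is the upper bound. The estimate $\hdim(\C^nT)\leq m$ goes back to Ghrist \cite{ghrist} and \'Swi\k{a}tkowski \cite{swiat}, and the corresponding estimate for the category has a short proof in Knudsen's survey \cite{survey}. For $n<2m$, however, one needs $\hdim(\C^nT)\leq\lfloor n/2\rfloor$. Both \cite{LRM} and \cite{AGH} obtain this by passing to Abrams' discretized model \cite{abrams} and classifying the critical cells of the Farley-Sabalka gradient field \cite{FS}, lifted to ordered configurations (see also \cite{chettih}). Knudsen's extensions to planar and to arbitrary graphs \cite{planar,stable} give exact values in the range $n\geq2m$, where this issue does not arise.

In Section~\ref{cutting} we replace the discretization, the gradient field and the classification of its cells by a single open cover of $\C^nT$. Ghrist's induction \cite[Section~2]{ghrist} cuts along the configurations that occupy a given vertex. We take an outermost essential vertex, and cut only where it is occupied \emph{and a second particle lies beyond it}. Each added dimension then costs one essential vertex and two particles, which is exactly the required bound. Our neighborhood of the cut rests on the familiar principle that only the particle nearest to a vertex matters (see \cite{swiat} and \cite[Section~3.1]{survey}). A related loss of two particles occurs in An and Oh's decomposition of graph braid groups as iterated HNN extensions \cite[Theorem~3.16]{AO}, which is carried out in the unordered discretized model.

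The lower bound, in Section~\ref{complexity}, follows the established strategy. The use of two tori comes from \cite{farber,LRM,AGH} and is formalized in \cite[Section~2.1]{survey}. Detecting them through a planar embedding, with a cyclic shift of the labels, is Knudsen's idea \cite{planar}. We shorten this argument in three ways. The zero-divisors are chosen so that no product has to be expanded, the degree computation is reduced to a parity observation, and all $n\geq3$ are treated together, including the cases with $\ell=1$. No result on configuration spaces is quoted in the proofs. In particular, the description in \cite{AGH} of the 1-skeleton of the Morse model is not needed, and we do not revisit it.

\section{Preliminaries}
Cohomology is taken with coefficients in $\mathbb{Z}/2$.

\subsection{Topological complexity}
Let $X$ be path-connected and let $s\geq2$. Then $\TC_s(X)$ is the least $k$ such that $X^s$ is covered by $k+1$ open sets, over each of which one can choose continuously a path visiting the $s$ given points at the times $0,\frac1{s-1},\ldots,1$. The Lusternik-Schnirelmann category $\cat(X)$ is normalized in the same way, so that it vanishes on a point. Both are homotopy invariants.

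We write $\hdim(X)$ for the least dimension of a CW complex homotopy equivalent to $X$, and $\cl(X)$ for the greatest length of a non-zero product of cohomology classes of positive degree. A class in $H^*(X^s)$ is a \emph{zero-divisor} if it vanishes on the diagonal, and $\zcl_s(X)$ is the greatest length of a non-zero product of zero-divisors.

\begin{prop}[\cite{CLOT}, {\cite[Theorem~3.9]{BGRT}}]\label{standard}
If $X$ has the homotopy type of a connected CW complex, then
\[
\cl(X)\leq\cat(X)\leq\hdim(X)\quad\text{and}\quad\zcl_s(X)\leq\TC_s(X)\leq s\cdot\hdim(X).
\]
\end{prop}

We also recall that $\TC_s(S^1)=s-1$ \cite{rudyak}.

\subsection{Gluing}
The following is textbook material.

\begin{lema}\label{gluing}
Let a metrizable space $X$ be the union of open sets $U$ and $V$. Suppose that $U$ and $V$ are homotopy equivalent to finite CW complexes of dimension at most $k$, and $U\cap V$ to one of dimension at most $k-1$. Then $X$ is homotopy equivalent to a finite CW complex of dimension at most $k$, and $\chi(X)=\chi(U)+\chi(V)-\chi(U\cap V)$.
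\end{lema}
\begin{proof}
The space $X$ is homotopy equivalent to the double mapping cylinder of $U\leftarrow U\cap V\to V$ \cite[Proposition~4G.2]{hatcher}. Replacing the three spaces by the given complexes, and the two maps by cellular ones, does not change the homotopy type \cite[Propositions~0.18 and~4G.1]{hatcher}. The result consists of the complexes for $U$ and $V$, together with an $(i+1)$-cell for each $i$-cell of the complex for $U\cap V$.
\end{proof}

\subsection{Configurations on trees}
For a space $Q$, let $\C^nQ\subseteq Q^n$ be the space of $n$-tuples of distinct points, called \emph{particles}; $\C^0Q$ is a point. If $Q$ is a finite disjoint union of intervals, then $\C^nQ$ is a finite disjoint union of convex sets, obtained by prescribing which particles lie on each interval and in what order.

Trees are finite and have at least one edge. We suppress vertices of degree two, which does not affect $\C^nT$, and use the path metric in which edges have length one. A vertex $v$ is thus either a leaf or \emph{essential}, meaning that its degree $d(v)$ is at least three. Let $m(T)$ be the number of essential vertices, and put
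\[
\ell(n,T)=\min\{\lfloor n/2\rfloor,m(T)\}.
\]
The tree with a single essential vertex, of degree three, is denoted by $Y$. The next fact is well known (see \cite{farber}).

\begin{lema}\label{connected}
If $m(T)\geq1$, then $\C^nT$ is path-connected.
\end{lema}
\begin{proof}
Let $E$ be an edge joining a leaf to an essential vertex $v$. Taking the particles in order of increasing distance from that leaf, slide them all into $E-\{v\}$. It remains to realize every ordering along $E$. Given a particle, park those between it and $v$ on a second edge at $v$, park the particle itself on a third, and then bring back the former followed by the latter. The given particle is now the closest to $v$, and the order of the others is unchanged. Such moves produce all orderings.
\end{proof}

\section{Cutting at an outermost vertex}\label{cutting}
Suppose that $m(T)\geq1$ and $n\geq2$. Fix a leaf, let $v$ be an essential vertex as far from it as possible, and set $d=d(v)$. The $d-1$ edges at $v$ that point away from the fixed leaf all end in leaves. Let $S$ be their union, and put
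\[
L=S-\{v\},\qquad T'=T-L.
\]
Thus $S$ is closed, $L$ is open and consists of $d-1$ disjoint intervals, and $T'$ is a tree having $v$ as a leaf, with $m(T')=m(T)-1$. Consider the subspaces
\begin{align*}
A&=\{x\in\C^nT:\text{at most one particle lies in }S\},\\
W&=\{x\in\C^nT:\text{at least two particles lie in $S$, one of them at }v\},\\
Z&=\{x\in\C^nT:\text{at least two particles lie in $S$, none of them at }v\}.
\end{align*}
They partition $\C^nT$. The sets $A$ and $Z$ are open, so $W$ is closed.

\begin{prop}\label{cover}
\begin{enumerate}
\item $A$ deformation retracts to $\C^nT'$.
\item Each of $W$ and $Z$ is homotopy equivalent to a finite disjoint union of spaces $\C^jT'$ with $0\leq j\leq n-2$.
\item $W$ has an open neighborhood $V$ in $\C^nT$ such that $V\simeq W$ and $V-W$ is homotopy equivalent to a disjoint union of $d$ copies of $W$.
\end{enumerate}
\end{prop}
\begin{proof}
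1. Contract $S$ radially to $v$, keeping $T'$ fixed. A configuration in $A$ has at most one particle in $S$. That particle stays in $S$ while the others rest outside $S$, so no collision occurs.

\smallskip
2. The space $T-\{v\}$ is the topological disjoint union of $T'-\{v\}$ and $L$. Prescribe which particles lie in $L$ and, in the case of $W$, which one is at $v$. This splits $W$ and $Z$ into finitely many open and closed pieces of the form
\[
\C^j(T'-\{v\})\times\C^kL.
\]
Here $j\leq n-2$, since at least two particles lie in $S$. The second factor is a finite disjoint union of convex sets. The inclusion of the first factor in $\C^jT'$ is a homotopy equivalence: a homotopy inverse is induced by shrinking the edge of $T'$ at the leaf $v$, through embeddings, onto its half away from $v$.

\smallskip
3. Let $D\subset T$ be the open ball of radius one about $v$. For $b\in D$ and $0<r\leq1$, let $r\cdot b$ be the point of the segment from $v$ to $b$ at distance $r\dist(v,b)$ from $v$. For $x\in W$ with $x_i=v$, put
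\[
r(x)=\min\bigl(\{1\}\cup\{\dist(v,x_j):j\neq i\}\bigr)>0.
\]
The index $i$ is locally constant on $W$, so $r$ is continuous. Define $\varphi\colon W\times D\to\C^nT$ by letting $\varphi(x,b)$ be $x$ with its $i$-th particle moved to $r(x)\cdot b$.

The image $V$ of $\varphi$ consists of the configurations $y$ admitting an index $i$ such that
\[
\dist(v,y_i)<\min\{1,\dist(v,y_j)\}\ \text{ for all }j\neq i,\qquad y_j\in L\ \text{ for some }j\neq i.
\]
These are open conditions, and they determine $i$. Hence $V$ is open and $\varphi$ is a homeomorphism onto $V$: its inverse recovers $x$ by returning $y_i$ to $v$, and $b$ by rescaling $y_i$ by $1/r(x)$. Since $\varphi^{-1}(W)=W\times\{v\}$, we have
\[
V\cong W\times D\quad\text{and}\quad V-W\cong W\times(D-\{v\}).
\]
Finally, $D$ is contractible and $D-\{v\}$ consists of $d$ intervals.
\end{proof}

The two-set cover we use is
\begin{equation}\label{twosets}
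\C^nT=U\cup V,\quad\text{where}\quad U=A\sqcup Z\quad\text{and}\quad U\cap V=V-W.
\end{equation}

\begin{teo}\label{dimension}
For every tree $T$ and every $n\geq0$, the space $\C^nT$ is homotopy equivalent to a finite CW complex of dimension at most $\ell(n,T)$.
\end{teo}
\begin{proof}
We use induction on $m(T)$, for all $n$ at once. If $m(T)=0$ or $n\leq1$, then $\C^nT$ has finitely many components, all contractible. Otherwise put $\ell=\ell(n,T)$ and note that
\[
\ell(n,T')\leq\ell,\qquad \ell(j,T')\leq\ell-1\ \text{ for }j\leq n-2.
\]
By Proposition~\ref{cover} and the inductive hypothesis, $A$ is homotopy equivalent to a finite complex of dimension at most $\ell$, and each of $Z$, $V$ and $V-W$ to one of dimension at most $\ell-1$. Apply Lemma~\ref{gluing} to~(\ref{twosets}).
\end{proof}

The same cover recovers Farber's count for two particles \cite{farber}.

\begin{coro}\label{two}
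If $m(T)\geq1$, then $\C^2T$ is homotopy equivalent to a wedge of
\[
N=\sum_{v\text{ essential}}(d(v)-1)(d(v)-2)-1
\]
circles. In particular, $N=1$ if $T=Y$, and $N\geq2$ otherwise.
\end{coro}
\begin{proof}
For $n=2$, the spaces $W$ and $Z=\C^2L$ have $2(d-1)$ and $d(d-1)$ components respectively, all contractible. So~(\ref{twosets}) gives
\[
\chi(\C^2T)=\chi(\C^2T')+\chi(Z)+(1-d)\chi(W)=\chi(\C^2T')-(d-1)(d-2).
\]
Since $\chi(\C^2[0,1])=2$, induction yields $\chi(\C^2T)=1-N$. By Lemma~\ref{connected} and Theorem~\ref{dimension}, $\C^2T$ is homotopy equivalent to a connected finite graph.
\end{proof}

\section{The higher topological complexity of $\C^nT$}\label{complexity}
From now on $n\geq2$, $m(T)\geq1$ and $\ell=\ell(n,T)$. We can now state the result of \cite{AGH}.

\begin{teo}\label{main}
We have $\cat(\C^nT)=\hdim(\C^nT)=\ell$ and, for every $s\geq2$,
\[
\TC_s(\C^nT)=\begin{cases}s-1,&\text{if $n=2$ and $T=Y$;}\\ s\ell,&\text{otherwise.}\end{cases}
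\]
\end{teo}

Two lemmas supply the lower bounds. Let $t$ generate $H^1(S^1)$, and let $t_1,\ldots,t_\ell$ be its pullbacks under the projections of the torus $(S^1)^\ell$.

\begin{lema}\label{tori}
Suppose given maps $f,g\colon(S^1)^\ell\to X$ and classes $u_k,w_k\in H^1(X)$, $1\leq k\leq\ell$, with
\[
f^*u_k=g^*w_k=t_k\quad\text{and}\quad g^*u_k=f^*w_k=0.
\]
Then $\zcl_s(X)\geq s\ell$ for every $s\geq2$.
\end{lema}
\begin{proof}
Let $p_1,\ldots,p_s\colon X^s\to X$ be the projections, and consider the $s\ell$ zero-divisors
\[
z_{1,k}=p_1^*u_k-p_2^*u_k,\qquad z_{j,k}=p_j^*w_k-p_1^*w_k\quad(2\leq j\leq s).
\]
Under $f\times g\times\cdots\times g\colon((S^1)^\ell)^s\to X^s$, the class $z_{j,k}$ pulls back to the class $t_k$ of the $j$-th factor. So the product of all the $z_{j,k}$ pulls back to the top class of $(S^1)^{s\ell}$, which is not zero.
\end{proof}

Embed $T$ in $\mathbb{C}$. For $i\neq j$ define
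\[
\gamma_{i,j}\colon\C^nT\to S^1,\qquad\gamma_{i,j}(x)=\frac{x_i-x_j}{|x_i-x_j|},
\]
and put $\alpha_{i,j}=\gamma_{i,j}^*t$. As $\gamma_{j,i}=-\gamma_{i,j}$ is homotopic to $\gamma_{i,j}$, we have $\alpha_{j,i}=\alpha_{i,j}$.

\begin{lema}\label{torus}
There is a map $f\colon(S^1)^\ell\to\C^nT$ such that $f^*\alpha_{2k-1,2k}=t_k$ for $1\leq k\leq\ell$, and $f^*\alpha_{i,j}=0$ for all other pairs $\{i,j\}$.
\end{lema}
\begin{proof}
Choose small, pairwise disjoint copies $Y_1,\ldots,Y_\ell$ of $Y$ around $\ell$ essential vertices of $T$, and distinct points $q_{2\ell+1},\ldots,q_n$ of $T$ outside them. If $a,b,c$ are the leaves of $Y_k$, moving one particle at a time gives a path
\[
(a,b)\to(c,b)\to(c,a)\to(b,a)
\]
in $\C^2Y_k$. Follow it by the same path with the two coordinates interchanged, to obtain a loop $\omega_k\colon S^1\to\C^2Y_k$. Along the first half of $\omega_k$, the difference of the two coordinates is carried to its negative, so it turns through an odd multiple of $\pi$. Along the second half it turns through the same angle. Its winding number is therefore odd.

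Set
\[
f(\theta_1,\ldots,\theta_\ell)=(\omega_1(\theta_1),\ldots,\omega_\ell(\theta_\ell),q_{2\ell+1},\ldots,q_n).
\]
We have just seen that $f^*\alpha_{2k-1,2k}=t_k$. For any other pair $\{i,j\}$, the $i$-th and $j$-th particles of $f$ are confined to disjoint sets $P$ and $Q$, each a point or a copy of $Y$. Then $\gamma_{i,j}\circ f$ factors through the contractible space $P\times Q$, so $f^*\alpha_{i,j}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $f$ as in Lemma~\ref{torus} and put $u_k=\alpha_{2k-1,2k}$. Since $f^*(u_1\cdots u_\ell)=t_1\cdots t_\ell\neq0$, Proposition~\ref{standard}, Lemma~\ref{connected} and Theorem~\ref{dimension} give
\[
\ell\leq\cl(\C^nT)\leq\cat(\C^nT)\leq\hdim(\C^nT)\leq\ell
\]
and $\TC_s(\C^nT)\leq s\ell$. Outside the exceptional case, it only remains to check the hypotheses of Lemma~\ref{tori}.

Suppose that $n\geq3$, and read indices modulo $n$. Let $g$ be $f$ followed by the relabelling $(x_1,\ldots,x_n)\mapsto(x_n,x_1,\ldots,x_{n-1})$, so that $g^*\alpha_{i+1,j+1}=f^*\alpha_{i,j}$. Put $w_k=\alpha_{2k,2k+1}$. Then $f^*u_k=g^*w_k=t_k$, while
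\[
g^*u_k=f^*\alpha_{2k-2,2k-1}\quad\text{and}\quad f^*w_k=f^*\alpha_{2k,2k+1}.
\]
Because $n\geq3$, each of the pairs $\{2k-2,2k-1\}$ and $\{2k,2k+1\}$ meets $\{2k-1,2k\}$ in exactly one element. Hence neither is among the disjoint pairs $\{1,2\},\ldots,\{2\ell-1,2\ell\}$, and both classes vanish by Lemma~\ref{torus}.

Suppose finally that $n=2$, so that $\ell=1$, and apply Corollary~\ref{two}. If $T\neq Y$, use instead the inclusions of two circles of the wedge as $f$ and $g$, and the classes dual to these circles as $u_1$ and $w_1$. If $T=Y$, then $\C^2T\simeq S^1$ and $\TC_s(\C^2T)=s-1$.
\end{proof}

\end{document}
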